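\documentclass[reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\def\rr{\mathbb R}\def\bS{\mathbb S}\def\scri{\mathscr I}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cE{\mathcal E}
\def\cG{\mathcal G}\def\cH{\mathcal H}\def\cJ{\mathcal J}\def\cK{\mathcal K}
\def\cN{\mathcal N}\def\cR{\mathcal R}\def\cS{\mathcal S}\def\cU{\mathcal U}
\def\cV{\mathcal V}\def\cW{\mathcal W}\def\cY{\mathcal Y}\def\cZ{\mathcal Z}
\def\sD{\mathsf D}\def\sQ{\mathsf Q}\def\sT{\mathsf T}\def\sC{\mathsf C}\def\ff{\mathsf f}
\def\dv{\operatorname{div}}\def\out{{\rm out}}\def\inn{{\rm in}}
\def\un{\underline}\def\bnu{\boldsymbol\nu}\def\e{{\rm e}}\def\i{{\rm i}}

\begin{document}
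\title[The graviton scattering matrix]{The graviton scattering matrix on asymptotically flat vacuum spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{linearized Einstein equations, Hadamard states, gravitational memory, Faddeev--Kulish dressing, Shale's condition}

\begin{abstract}
We study quantized linearized gravity on radiating four-dimensional vacuum spacetimes which are Schwarzschild near spatial infinity and conformally smooth at null and timelike infinity. We prove that gravitons on such a spacetime have an infrared finite, unitary scattering matrix. More precisely, after a Faddeev--Kulish dressing the radiation fields are asymptotically complete, they define Hadamard in and out vacua, and the two Fock representations are unitarily equivalent.
\end{abstract}
\maketitle

\section{Introduction and summary}
\subsection{Introduction}
A quantum field on an asymptotically flat spacetime should have two preferred states, the in and out vacua, and a unitary scattering matrix between their Fock spaces. For a linear bosonic field, Shale's theorem \cite{Sh} says that the scattering matrix exists exactly when the spacetime creates finitely many particles on average. Wald \cite{W2} and Dimock \cite{Di} proved this for scalar fields when the curvature has compact support, which excludes non-flat vacuum spacetimes. Recently Molodyk \cite{Mo} proved it for massive Klein--Gordon fields on asymptotically flat spacetimes.

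For the gravitational field itself, even the existence of physical states is recent. Hadamard states for linearized gravity were constructed by G\'erard \cite{G} for compact Cauchy surfaces, and by G\'erard, Molodyk and Wrochna \cite{GMW} in the asymptotically flat case. These states are built near a Cauchy surface and come with no particle interpretation at infinity. One would like instead to pull back Ashtekar's Fock vacuum \cite{As} from null infinity, as one does for scalar fields \cite{DMP}. Benini, Dappiaggi and Murro \cite{BDM} could do so only on a subalgebra.

The difficulty is {\em gravitational memory}. A linear wave changes the energy flux of a radiating background. Its shear therefore does not return to zero, and its Fock norm is infinite. The standard remedy is the dressing of Faddeev and Kulish \cite{KF,WSA}, which appears in \cite{MiP,BP} as a canonical transformation of the radiative data. Whether it leads to a scattering operator on a Hilbert space is a separate question, and serious obstructions in the fully nonlinear quantum theory are described in \cite{PSW}.

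In this paper we answer that question affirmatively for gravity linearized around a nonlinear radiating solution, see Thm.~\ref{main}. We know of no earlier existence proof for a graviton scattering matrix on a radiating vacuum spacetime.

\subsubsection{The phase space}
Let $(M,g)$ be globally hyperbolic and Ricci-flat. Let $P$ be the linearized Einstein tensor and $K\xi=\mathcal L_\xi g$. The usual phase space is the space $\cV_P={\rm Ker}_{\rm sc}P/{\rm Ran}_{\rm sc}K$ of complex space-compact solutions modulo gauge, with its conserved Hermitian charge $q$ \cite{FH,GMW}. Its elements do not change the Poincar\'e charges of $g$. Allowing these to vary gives a space $\cV\supset\cV_P$ with $\dim\cV/\cV_P\leq10$, see Subsect.~\ref{ssV}.

\subsection{Asymptotically flat vacuum spacetimes}
\begin{hypothesis}\label{hyp}
$(M,g)$ is Ricci-flat and globally hyperbolic, and $M\simeq\rr^4$. Moreover:
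\begin{enumerate}
\item[(H1)] $M$ contains a region $\{r_*-|t|\geq{\rm const}\}$ of the Schwarzschild spacetime of mass $m>0$, where $r_*$ is the tortoise coordinate. A spacelike Cauchy surface $\Sigma$ equals $\{t=0\}$ outside a compact set.
\item[(H2)] $\hat g=\Omega^2g$ and $\Omega$ extend smoothly to a stably causal spacetime in which the closure $\overline M=M\cup\scri^\pm\cup\{i^\pm\}$ is causally convex. Here $\scri^\pm\simeq\rr\times\bS^2$ are the past, resp.\ future, null cones of the points $i^\pm$. On $\scri^\pm$ we have $\Omega=0$ and $d\Omega\neq0$, and $i^\pm$ are non-degenerate critical points of $\Omega$. The Schwarzschild region, with its usual conformal boundary, covers $\overline M$ outside a compact set.
\end{enumerate}
\end{hypothesis}
Infinite-dimensional families of such spacetimes come from Friedrich's theorem \cite{F} and gluing. See Chru\'sciel--Delay \cite{CD} for finite differentiability and Corvino \cite{Co} for the smooth case. We make no smallness or symmetry assumption.

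Extend the Schwarzschild coordinates $u=t-r_*$, $\theta\in\bS^2$ to Bondi coordinates on $\scri^+$. Let $N$ be the news tensor of $g$; it vanishes for $u\ll0$. Each $v\in\cV$ has a shear $\sigma(u,\theta)$, a trace-free symmetric tensor on $\bS^2$. It vanishes for $u\ll0$ and tends to a {\em memory} $\sigma_\infty(\theta)$ as $u\to+\infty$.

Fix a smooth function $\chi(u)$ with $\chi=0$ for $u\ll0$ and $\chi=1$ for $u\geq u_0$, where $u_0$ is sufficiently negative. The {\em dressed radiation field} of $v$ is
\begin{equation}\label{dress}
R_\out v=\sigma-\chi\sigma_\infty+\ff N,\qquad D^2\ff=\Big(\int\dot\chi\,\sigma\,du\Big)^{\rm even}.
\end{equation}
Here $D^2$ is the trace-free Hessian on $\bS^2$, `even' is the orthogonal projection onto its range, and $\ff(\theta)$ has no harmonics with $\ell\leq1$. We define $R_\inn$ in the same way on the time-reversed spacetime, followed by $u\mapsto-u$. Both maps take values in
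\[
\cH=\dot H^{1/2}(\rr_u;L^2(\bS^2))=\cH^+\oplus\cH^-,\qquad\cH^\pm={\rm Ran}\,\Pi^\pm,\quad\Pi^\pm={\bf 1}_{\rr^\pm}(\i^{-1}\partial_u).
\]
We give $\cH$ the charge $\|\Pi^+\phi\|^2-\|\Pi^-\phi\|^2$, absorbing a universal positive constant in the norm.

\begin{theorem}\label{main}
Assume Hypothesis~\ref{hyp}. Then:
\begin{enumerate}
\item $R_\inn,R_\out:\cV\to\cH$ preserve the charge and have dense range.
\item The pullbacks $\omega_\inn,\omega_\out$ of the Fock vacuum are pure quasi-free states on ${\rm CCR}(\cV,q)$. Their restrictions to ${\rm CCR}(\cV_P,q)$ are Hadamard states in the sense of \cite{GMW}.
\item There is a unique bounded invertible operator $S$ on $\cH$ with $R_\out=SR_\inn$, and $\Pi^\mp S\Pi^\pm$ are Hilbert--Schmidt.
\end{enumerate}
Hence a unitary operator on the Fock space over $\cH^+$, unique up to a phase, intertwines the in and out representations. The expected number $\|\Pi^-S\Pi^+\|_{\rm HS}^2$ of dressed gravitons created from the vacuum is finite.
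\end{theorem}
The cutoffs on $\scri^+$ and $\scri^-$ can be chosen independently, so the class of the representation does not depend on $\chi$. We do not treat more general behavior at spatial or timelike infinity, nor interactions between gravitons.

\subsection{Summary of the proof}
\subsubsection{Glancing rays}
Propagation of singularities controls the rays which meet $\scri^+$ transversally. It says nothing about rays with large impact parameter, which are almost tangent to $\scri^+$. Since there are about $\ell^2$ angular modes below angular momentum $\ell$, their contribution must be shown to be somewhat smaller than $\ell^{-1}$.

\subsubsection{Decomposition into cells}
We cut off a solution at a fixed retarded time and split the resulting source into cells with $r\simeq\epsilon^{-2}$ and angular size $\epsilon$. A boost and a dilation bring each cell to unit size. This is Penrose's scaling \cite{Pe} around a generator of $\scri^+$, which also underlies the edge-b analysis of \cite{HV}. In a suitable gauge the rescaled spacetime is flat up to $O(\epsilon^2)$, all the way to $i^+$. Each of the $O(\epsilon^{-2})$ cells then contributes $O(\epsilon^{11/10})$ in Hilbert--Schmidt norm, and the contributions are almost orthogonal.

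\subsubsection{Role of the dressing}
The sources must be bounded by the Fock norm. In Bondi gauge this fails at low frequency, but only by a supertranslation. That supertranslation is the one generated by $\ff$ in \eqref{dress}, and the same $\ff$ makes \eqref{dress} preserve the charge.

\subsection{Notation}
We set $\rho=r^{-1}$, $n=\hat\nabla\Omega$ and $\lambda=\ell(\ell+1)$. A dot denotes $\partial_u$. The letter $j$ denotes a large integer which may change from line to line. We extend $t$ to a Cauchy time function, and fix $\vartheta(t)$ equal to $0$ for $t\leq-\frac12$ and to $1$ for $t\geq\frac12$. We argue at $\scri^+$; time reversal gives the statements at $\scri^-$.

$\cN^+$ is the set of null covectors which are positive on future timelike vectors, and $\cN^-=-\cN^+$. A family of distributions is {\em of positive type} if it is supported in a fixed compact set, bounded in some $H^{-j}$, and bounded in $\mathcal D'_\Gamma$ for a closed cone $\Gamma$ disjoint from $\cN^-$. The last condition means that it is microlocally bounded in every Sobolev space outside $\Gamma$. Its complex conjugate is {\em of negative type}.

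\section{Linearized gravity}
In this section we collect known facts and define $\cV$.

\subsection{Sources}
If $f$ is a symmetric test tensor with $\dv f=0$, then $Ph=f$ has retarded and advanced solutions, unique up to gauge. Let $[f]\in\cV_P$ be the class of their difference. One has $[Pf]=0$. If $h$ represents $v$, then $q([f],v)$ is a fixed multiple of $\int\bar f\cdot h$. If $v\in\cV_P$, then $v$ is the class of the source $[P,\vartheta]h$. See \cite{FH}.

On a ball, the divergence of symmetric tensors has a support-preserving right inverse on the annihilator of the Killing fields, bounded on all Sobolev spaces. Dually, Korn's inequality modulo Killing fields holds in all Sobolev spaces \cite[Thm.~1.2]{IMOT}.

\begin{lemma}\label{pi}
There is a continuous projection $\pi=1-B\dv$ of test tensors onto divergence-free test tensors, where $B$ is a pseudodifferential operator preserving compactness of supports.
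\end{lemma}
\begin{proof}
Exhaust $M$ by balls so large that they have the same Killing fields. Composing the right inverses above with a partition of unity gives $B_1:C_c^\infty\to C_c^\infty$ with $\dv B_1=1$ on the annihilator of the Killing fields. Let $B_0$ be a properly supported right parametrix of $\dv$, and take $B=B_0+B_1(1-\dv B_0)$.
\end{proof}

\subsection{Perturbations near null infinity}\label{ssadm}
We call $h$ {\em admissible} on a part of $\scri^+$ if $\Omega h$ is smooth up to it and $\Omega h(n,\cdot)=0$ there. Its shear $\sigma$ is the trace-free part of $\rho h_{AB}$ on $\scri^+$. Let $d=\Omega^{-1}{\rm Weyl}(\hat g)$. We use the following facts \cite{GX,AM,WZ,MW,FN}.
\begin{enumerate}
\item[(a)] The charge current of two admissible perturbations is a differential expression in $\Omega h$ and $h(n,\cdot)$ with smooth coefficients. Its flux density on $\scri^+$ is a fixed positive multiple of $\i^{-1}(\bar\sigma_1\cdot\dot\sigma_2-\dot{\bar\sigma}_1\cdot\sigma_2)$.
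\item[(b)] For $\xi$ smooth up to $\scri^+$, $K\xi$ is admissible iff $\xi$ is a BMS field. Fields $\xi=O(\Omega^2)$ do not change $\sigma$, and suffice to put an admissible solution in Bondi gauge. The supertranslation $\xi_\ff$ produces the shear $\ff N-2D^2\ff$.
\item[(c)] For an admissible solution, the variation $\delta d$ is smooth up to $\scri^+$, and $\delta d(n,\cdot,n,\cdot)$ is a fixed multiple of $\ddot\sigma$ in the Bondi frame. The mass aspect $m_B$ is a combination of a component of $d$ and of the product of shear and news, and
\begin{equation}\label{loss}
4\,\partial_u\delta m_B=\dv\dv\dot\sigma-N\cdot\dot\sigma.
\end{equation}
\end{enumerate}

\subsection{The space $\cV$}\label{ssV}
On Schwarzschild, the solutions with $\ell\leq1$ in Bondi gauge form a ten-dimensional space and have no shear. They are the variations of mass and angular momentum, the spatial translations and the boosts. By cutting off and symmetrizing gauge vector fields, we make them even (mass, translations) or odd (angular momentum, boosts) under $t\mapsto-t$, keeping the Bondi gauge for $t\geq1$. This gives a space $\mathfrak k$ invariant under $O(3)\times\mathbb Z_2$.

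Let $\cV$ be the space of smooth solutions which equal an element of $\mathfrak k$ outside a space-compact set, modulo ${\rm Ran}_{\rm sc}K$. We define $q$ as the flux through a spacelike hypersurface ending at an early cut of $\scri^+$. Using a late cut of $\scri^-$ instead changes the symplectic form by an invariant antisymmetric form on $\mathfrak k$. This form vanishes, since $\mathfrak k$ is a sum of four inequivalent irreducible representations of real type.

\section{The background metric and its reduction}
In this section we put $\hat g$ in a normal form near $\scri^+\cup\{i^+\}$ and rescale it. If $L$ is the Schouten tensor of $\hat g$, the Einstein equations give a smooth function $s$ on $\overline M$ with
\begin{equation}\label{cfe}
\hat\nabla\hat\nabla\Omega=-\Omega L+s\hat g,\qquad ds=-L(n,\cdot),\qquad\hat g(n,n)=2\Omega s.
\end{equation}

\subsection{Normal form}
We use the conformal normal coordinates of Friedrich and Schmidt \cite{FS}.
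\begin{lemma}\label{normal}
Let $u_1\in\rr$. One can choose $\Omega$, and coordinates $x$ in $\overline M$ near $\{i^+\}\cup(\scri^+\cap\{u\geq u_1\})$, such that $M$ is the interior of the past cone of $0$ and
\begin{equation}\label{nf}
\Omega=-x\cdot x,\qquad\hat g=\eta+\Omega\tau,\qquad\tau\in C^\infty,\quad\tau_{ab}x^b=0.
\end{equation}
The flat metric $g^\flat=\Omega^{-2}\eta$ has Bondi coordinates $(u+b(\theta),\theta)$ on $\scri^+$, where $b$ is smooth and $u+b=-1/(2x^0)$.
\end{lemma}
\begin{proof}
Normalize $s(i^+)=-2$. Solve the conformal geodesic equations
\[
\hat\nabla_ww=-2\beta(w)w+\hat g(w,w)\beta^\sharp,\qquad\hat\nabla_w\beta=\beta(w)\beta-\tfrac12|\beta|^2w^\flat+L(w,\cdot)
\]
from $i^+$, with initial velocity $w=x$ and a fixed initial covector $\beta_0$. Give the point at parameter $1$ the coordinates $x$. Change the conformal factor so that $\beta(w)=0$ along the curves; then $\beta(i^+)=0$. For $X=x^a\partial_a$ we get $\hat g(X,X)=x\cdot x$ and $\hat\nabla_XX=X+(x\cdot x)\beta^\sharp$.

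By \eqref{cfe}, $s+\beta(n)+\frac12\Omega|\beta|^2$ is constant along the curves, so it equals $-2$. The form $\alpha=d\Omega+\Omega\beta$ then solves $\hat\nabla_w\alpha=-(2+\beta\cdot\alpha)w^\flat+\alpha(w)\beta$. By uniqueness $\alpha=-2X^\flat$. Hence $\Omega=-x\cdot x$ and $X^\flat=x\cdot dx+\frac12(x\cdot x)\beta$. Inserting this in
\[
\mathcal L_XX^\flat=X^\flat+(x\cdot x)\beta+x\cdot dx
\]
gives $\mathcal L_X\beta=\beta$. So $\beta$ has constant components, and $\beta=0$. Now \eqref{cfe} reads $X\hat g_{ab}=\Omega L_{ab}$, which gives \eqref{nf} with $\tau(x)=\int_0^1zL(zx)dz$.

For null $x$ the curves are the generators, on which $u$ is a projective parameter. Their parameter is therefore proportional to $(u+b(\theta))^{-1}$, and a change of $\beta_0$ adds any constant to $b$. So we can assume that they reach $u=u_1$. Since $\hat g=\eta$ on the cone, the coordinates stay regular along it, and the Bondi coordinates of $g^\flat$ are Bondi coordinates of $g$. A Lorentz transformation of $x$ matches the angles.
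\end{proof}
We fix such a gauge with $u_1<\inf{\rm supp}\,\chi$.

\subsection{Rescaling}\label{ssscale}
Fix $\theta_Q\in\bS^2$ and a small $\epsilon>0$. Choose null coordinates $(x^+,x^\perp,x^-)$ such that the generator $\theta_Q$ lies on the $x^+$-axis. We underline rescaled objects:
\[
x=(\un x^+,\epsilon\un x^\perp,\epsilon^2\un x^-),\qquad\un{\hat g}=\epsilon^{-2}\hat g,\quad\un\Omega=\epsilon^{-2}\Omega,\quad\un g=\epsilon^2g,\quad\un h=\epsilon h.
\]
For $g^\flat$ this is a boost composed with a dilation. On $\scri^+$ it acts unitarily on $\cH^\pm$, with
\begin{equation}\label{boost}
u+b=\kappa_Q\un u,\qquad d\un\theta=\epsilon^{-2}\kappa_Q^{-2}d\theta,\qquad|\sigma|=\epsilon^{-1}\kappa_Q^{-1}|\un\sigma|,
\end{equation}
where $d\theta$ is the area element and $\kappa_Q(\theta)\simeq1+\epsilon^{-2}|\theta-\theta_Q|^2$.

A {\em cell} $Q$ of size $\epsilon$ is a set $\{u\in I,\ \rho\simeq\epsilon^2,\ |\theta-\theta_Q|\lesssim\epsilon\}$, where $I$ is a fixed compact interval around ${\rm supp}\,\dot\chi$. Its {\em cell coordinates} are $(u,\epsilon^{-2}\rho,\epsilon^{-1}(\theta-\theta_Q))$.

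On the cells there is a second flat metric, $g^0=g-2m\rho\,du^2$. Let $b_Q$ be a combination of harmonics with $\ell\leq1$, bounded uniformly in $Q$, with the same $1$-jet as $b$ at $\theta_Q$. Let $\Theta_Q$ be the isometry from $g^0$ to $g^\flat$ which acts on $\scri^+$ by $(u,\theta)\mapsto(u+b_Q-b,\theta)$.

\begin{lemma}\label{scale}
Uniformly in $Q$, and with all derivatives:
\begin{enumerate}
\item $\un\Omega=-\un x\cdot\un x$, $\un{\hat g}=\eta+O(\epsilon^2)$ and $\un d=O(\epsilon^2)$ on bounded parts of the rescaled chart;
\item $\Theta_Q={\rm id}+O(\epsilon^2)$ in cell coordinates. The change from cell coordinates to $\un x$ stays in a compact family.
\end{enumerate}
\end{lemma}
\begin{proof}
From $x^+\tau_{+b}=-x^\perp\tau_{\perp b}-x^-\tau_{-b}$ we see that $\tau_{+b}$ vanishes on the $x^+$-axis, and then that $\tau_{++}$ vanishes there to second order. So the pullback of $\tau$ is $O(\epsilon^2)$. The same holds for $\un d$, the pullback of $d_{abcd}$, because each antisymmetric pair contains an index other than $+$. This proves (1).

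At points of $\scri^+$, the tensors $\rho^2g^0$ and $\rho^2g^\flat$ both equal $2du\,d\rho+d\theta^2$, so $\Theta_Q$ preserves this tensor there. Taylor expansion in $\rho$ then shows that $\Theta_Q$ moves $u$ by $O(|\theta-\theta_Q|^2+\rho)$, moves $\rho$ by $O(\rho^2)$, and moves $\theta$ by $O(\rho|\theta-\theta_Q|+\rho^2)$. This gives the first claim of (2). The second follows because the translation $b_Q$ stays bounded after rescaling.
\end{proof}
The rescaled causal future of a cell in $\overline M$, including $i^+$, thus lies in a fixed bounded set. We extend all coefficients beyond the cone by a fixed extension operator. This keeps the bounds in (1) and does not affect retarded solutions on $\overline M$.

\section{Radiation fields}
In this section we express the shear through a hyperbolic system with smooth coefficients. We need a formula which makes sense for arbitrary sources, because cutting a source into cells violates the constraints.

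\subsection{Reduction to a hyperbolic system}
By \cite{Pa}, the fields $(\Omega,s,L,d)$ of a Ricci-flat metric satisfy covariant wave equations. Their right sides are polynomial in these fields, in $d\Omega$, and in the scalar curvature $\hat R$ and its derivatives. The equation for $d$ has the form $\hat\Box d=\Omega\,d*d+\frac12\hat Rd$. We add ${\rm Ric}(\hat g)=2L+\frac16\hat R\hat g$ and linearize, with unknown
\[
U=(k,\hat\nabla k,\delta\Omega,\delta s,\delta L,\delta d),\qquad k=\delta\hat g.
\]
Let $\cU h$ be the value of $U$ for $k=\Omega^2h$, $\delta\Omega=0$. Let $\cK(\xi,\alpha)$ be its value for $k=\mathcal L_\xi\hat g+2\alpha\hat g$, $\delta\Omega=\xi\Omega+\alpha\Omega$. The gauge conditions are $\cC U=(\dv(k-\frac12\hat g\,{\rm tr}\,k),\delta\hat R)$. After multiplying their components by constants, $\cC\cK$ is normally hyperbolic.

Since $\hat\nabla k$ is among the unknowns, second derivatives of $k$ in the other equations are lower order terms. So for $U=\cU h+\cK(\xi,\alpha)$ we have on $M$
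\begin{equation}\label{sys}
\sD U=\cA(Ph)+\cB\cC U,
\end{equation}
with $\sD$ normally hyperbolic. All operators here are differential, and $\sD,\cB,\cC,\cK$ are smooth on $\overline M$. They are covariant under the rescaling. For $\hat g=\eta$, the $d$-component of $\sD U$ is $\Box_\eta\delta d$ and that of $\cB$ vanishes. Let $G$ be the retarded inverse of $\sD$.

\begin{lemma}\label{cut}
Let $\chi\in C^\infty(\overline M)$ equal $1$ near $i^+$. Assume that $\chi h$ is supported in a compact subset of $M\cup\scri^+\cup\{i^+\}$, that $\chi\cA(Ph)\in C_c^\infty(M)$, and that $h$ is an admissible solution near $\scri^+\cap{\rm supp}\,d\chi$. Then
\begin{equation}\label{F}
F=\chi\cA(Ph)+[\sD,\chi]\cU h-[\cB,\chi]\cC\cU h
\end{equation}
is smooth on $\overline M$, and $GF=\chi\cU h-\cK(\cC\cK)^{-1}_{\rm ret}(\chi\cC\cU h)$ on $M$.
\end{lemma}
\begin{proof}
Smoothness follows from Subsect.~\ref{ssadm}(c). By \eqref{sys}, both sides are retarded solutions of $\sD U=F$.
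\end{proof}

\subsection{Extracting the shear}
Let $U$ be any section which vanishes on the early part of $\scri^+$. Its second component determines a variation $\delta\Gamma$ of the connection. For $U+\cK(\xi,\alpha)$, impose on $\scri^+$
\begin{equation}\label{ode}
n^a\delta\Gamma^c_{ab}=0,\qquad n^a\delta L_{ab}=0.
\end{equation}
These conditions prescribe $\hat\nabla_n(\hat\nabla\xi)$ and $\hat\nabla_nd\alpha$. They therefore form a linear system of ordinary differential equations along the generators for the jet $(\xi,\hat\nabla\xi,\alpha,d\alpha)$. Its source is algebraic in $U$, and in an affine parameter it is regular up to $i^+$. We solve it with zero early data.

Let $\cE U$ be the trace-free part of $\delta d(n,\cdot,n,\cdot)$ for $U+\cK(\xi,\alpha)$, normalized as in Subsect.~\ref{ssadm}(c). Thus
\begin{equation}\label{E}
\cE U=\cE^\flat\delta d+(\text{a term bilinear in $d$ and the jet}),
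\end{equation}
where $\cE^\flat$ restricts and contracts. The map $\cE$ is covariant under the rescaling.

Clearly $\cE\cK=0$ on parameters vanishing at early times. For admissible $h$, we have $k=\Omega\tau_1$ with $\tau_1n=0$ on $\scri^+$, so $n^a\delta\Gamma^c_{ab}=0$ there. Also $\delta s=O(\Omega)$ by \eqref{cfe}, so $n^a\delta L_{ab}$ is proportional to $n_b$. For $U=\chi\cU h$ the solution of \eqref{ode} thus has $\xi=\hat\nabla\xi=\alpha=0$ and $d\alpha\parallel n$, and does not change $\delta d$. Hence, if $h$ in Lemma~\ref{cut} is admissible on all of $\scri^+$,
\begin{equation}\label{EG}
\cE GF=\chi\ddot\sigma.
\end{equation}

For $\psi$ vanishing at early times, set $c_1=\int\psi\,du$, $c_0=-\int u\psi\,du$ and
\begin{equation}\label{J}
\cJ\psi=\int_{-\infty}^u(u-z)\psi(z)dz-\chi(u)(c_1u+c_0).
\end{equation}
If $\sigma$ tends to $\sigma_\infty$ as in the next proposition, then $\cJ\ddot\sigma=\sigma-\chi\sigma_\infty$.

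\subsection{Behavior at timelike infinity}
\begin{proposition}\label{tip}
Let $h$ be as in Lemma~\ref{cut}, with $\chi=1$ on $\scri^+$ for $u\geq u_2$, and admissible for $u<u_2+1$. A gauge transformation in $u>u_2$ makes $h$ admissible on all of $\scri^+$. Then:
\begin{enumerate}
\item $\sigma-\sigma_\infty$ is a symbol of order $-1$ as $u\to+\infty$, $\sigma_\infty$ is even, and $\delta m_B\to0$;
\item the flux of two such solutions through $\{x^0=-z\}$ tends to $0$ as $z\to0^+$.
\end{enumerate}
\end{proposition}
\begin{proof}
The section $GF$ is smooth up to $i^+$. For $u>u_2$ it is gauge equivalent to $\cU h$, with parameters that are smooth up to $\scri^+$ for $u<u_2+1$. There the family $(\hat g+zk,\Omega+z\,\delta\Omega)$ satisfies \eqref{cfe} modulo $z^2$.

The construction of Lemma~\ref{normal} locates a non-degenerate critical point and solves regular differential equations. It is therefore smooth in $z$, and gives \eqref{nf} modulo $z^2$. So $h$ is gauge equivalent to $h_1=\Omega^{-1}\tau_1$, with $\tau_1$ smooth at $i^+$ and $\tau_1x=0$.

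For $u_2<u<u_2+1$ we have $h-h_1=K\xi$ with $\xi$ a BMS field. Linear Lorentz fields in $x$ preserve the form of $h_1$, so we may assume $\xi=\xi_{\ff_\infty}+O(\Omega^2)$. Here we take for $\xi_\ff$ the Bondi supertranslation of $g^\flat$, cut off by a function of $|\vec x|/x^0$. Cutting off the $O(\Omega^2)$ term joins $h$ to $h_1+K\xi_{\ff_\infty}$.

The shear of $h_1$ is a symbol of order $-1$, and by \eqref{nf} $N$ is a symbol of order $-2$. The components of $d$ and $\delta d$ entering $m_B$ tend to zero in the Bondi frame, as do their $u$-derivatives. This proves (1), with $\sigma_\infty=-2D^2\ff_\infty$.

For (2), dilate $x$ by $z$ and normalize $h$ so that $q$ is preserved. Then $g\to g^\flat$, $h_1\to0$ and $K\xi_\ff\to\mathcal L_{\xi_\ff}g^\flat$, smoothly as admissible tensors. By Subsect.~\ref{ssadm}(a), the flux of two real solutions converges to a rotation invariant antisymmetric form in their functions $\ff_\infty$. Such a form on $C^\infty(\bS^2)$ is zero.
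\end{proof}
This defines the shear of $v\in\cV$. By \eqref{EG} it does not depend on the representative.

\subsection{Microlocal estimates}
The Cayley transform identifies $\dot H^{1/2}(\rr)$ with $H^{1/2}(\bS^1)$ modulo constants, and $\Pi^\pm$ with the Hardy projections. Set
\[
\sT\psi=(\Pi^-\cJ\psi,c_0,c_1),\qquad\cY=H^2(\bS^2;H^{1/2}\oplus\mathbb C^2),\qquad\cY_1=H^4(\bS^2;H^3\oplus\mathbb C^2),
\]
with Sobolev spaces on $\bS^1$ taken modulo constants. The inclusion $\cY_1\to\cY$ is Hilbert--Schmidt.

\begin{lemma}\label{micro}
\begin{enumerate}
\item Let $F$ run over a family of positive type in $M$. Near $\scri^+\cup\{i^+\}$, $GF$ is bounded in $H^{-j}\cap\mathcal D'_{\Gamma_1}$ for a closed cone $\Gamma_1$ which is empty near $i^+$ and whose covectors over $\scri^+$ are positive on $\partial_u$.
\item $\sT\cE$ maps such bounded families, vanishing before a fixed time, to bounded subsets of $\cY_1$.
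\item $\cJ\cE G$ is continuous from $L^2$ sources supported in a fixed compact subset of $M\cup\scri^+$ to $\cH$. So are $c_0,c_1$, with values in $L^2(\bS^2)$.
\end{enumerate}
The bounds are uniform for the rescaled backgrounds, if $\epsilon$ is small and $\cJ$ is defined with a fixed cutoff in $\un u$.
\end{lemma}
\begin{proof}
The null geodesics through $i^+$, and those tangent to $\scri^+$, are generators. So geodesics from $M$ miss $i^+$ and cross $\scri^+$ transversally. Then (1) follows from energy estimates and propagation of singularities. Both are stable under small perturbations of the coefficients.

The cone $\Gamma_1$ misses the conormal bundle of $\scri^+$, so traces exist. Their wavefront sets lie in a closed cone on which the variable dual to $u$ is positive. The transport equations \eqref{ode} preserve this property. Thus $\psi=\cE U$ has it, and for large $u$ it is $u^{-5}$ times a smooth function of $(u^{-1},\theta)$. Hence $c_0,c_1$ are smooth, and $\cJ\psi$ is in $C^\infty(\bS^2;H^3)$ near $u=\infty$. The projection $\Pi^-$ removes the remaining singularities. This proves (2).

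For (3), the energy estimate bounds the trace of $GF$ in $H^1$ of the cone. By Hardy's inequality the jet is bounded along generators, with values in $L^2(\bS^2)$. Hence $\langle u\rangle^3\cE GF$ is bounded in $L^2$, which suffices.
\end{proof}

\section{The dressed vacua}
\begin{proposition}\label{charge}
$R_\out$ preserves the charge.
\end{proposition}
\begin{proof}
It suffices to consider real $v_1,v_2$. Let $\{\sigma_1,\sigma_2\}=\int(\sigma_1\cdot\dot\sigma_2-\dot\sigma_1\cdot\sigma_2)$. By Subsect.~\ref{ssadm}(a) and Prop.~\ref{tip}(2), this is the symplectic form up to the fixed constant. Put $\phi_i=\sigma_i-\chi\sigma_{i\infty}$. Since $\sigma_{i\infty}$ is even, integration by parts gives
\[
\{\sigma_1,\sigma_2\}=\{\phi_1,\phi_2\}+2(D^2\ff_1|\sigma_{2\infty})-2(\sigma_{1\infty}|D^2\ff_2).
\]
At early times $\delta m_B$ has only harmonics with $\ell\leq1$. Integrating \eqref{loss} therefore gives
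\begin{equation}\label{bal}
\dv\dv\sigma_\infty=\int N\cdot\dot\sigma\,du\quad\text{modulo }\ell\leq1.
\end{equation}
As $N\dot\chi=0$, we get $\{\ff_1N,\phi_2\}=2(D^2\ff_1|\sigma_{2\infty})$. Also $\{\ff_1N,\ff_2N\}=0$. Hence $\{\sigma_1,\sigma_2\}=\{\phi_1+\ff_1N,\phi_2+\ff_2N\}$.
\end{proof}
So $\|\Pi^\pm R_\out v\|^2$ are the covariances of a quasi-free state $\omega_\out$.

\begin{proposition}\label{had}
If $f$ runs over a family of divergence-free test tensors of positive type, then $\Pi^-R_\out[f]$ is bounded in $\cH$. The state $\omega_\out$ is Hadamard on ${\rm CCR}(\cV_P,q)$.
\end{proposition}
\begin{proof}
By \eqref{EG}, $\ddot\sigma=\cE G\cA f$. Lemma~\ref{micro} bounds $\Pi^-\cJ\ddot\sigma$. The wavefront set found in its proof shows that $\ff$ is bounded in $C^\infty(\bS^2)$. This proves the first claim.

The definition in \cite{GMW} is satisfied if the covariances extend to forms on all test tensors which vanish on the ranges of $P$ and $IK$ and have ${\rm WF}'\subset\cN^\pm\times\cN^\pm$. Here $I$ is the trace reversal, so $\dv IK=\Box$. Set
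\[
\Xi f=\pi\Big(f-IK\big(\vartheta\,\Box^{-1}_{\rm adv}+(1-\vartheta)\Box^{-1}_{\rm ret}\big)\dv f\Big).
\]
Then $\Xi f=f$ if $\dv f=0$, and $\Xi IK=0$. Also $\Xi$ preserves positive and negative type. Take the extensions $\|\Pi^\pm R_\out[\Xi f]\|^2$.

Apply the first claim to $|k|^j\varphi\,\e^{\i k\cdot x}$, with $\varphi$ a test tensor and $k$ in a cone away from $\cN^-$, and also to the conjugates. By Cauchy--Schwarz, the primed wavefront sets lie in $(\cN^\pm\cup0)\times(\cN^\pm\cup0)$, so they are disjoint. The difference of the two forms is $q([\Xi\,\cdot],[\Xi\,\cdot])$. By the composition rules, its wavefront set has no point with a zero component. The Hadamard condition follows.
\end{proof}

\section{The Schwarzschild region}
In this section we parametrize the solutions near spatial infinity and estimate them on cells. We write $y=r_*$. In Subsects.~\ref{ssmaster} and \ref{ssbondi}, a prime is $\partial_\rho$ at fixed $u$.

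\subsection{Master fields}\label{ssmaster}
Let $\mu h$ be the trace-free tensor on $\bS^2$ whose harmonic coefficients are the Zerilli--Moncrief and Cunningham--Price--Moncrief functions of $h$, normalized as in \cite{MP}. The master operator is
\[
\sQ=\partial_t^2-\partial_y^2+V=-(1-2m\rho)\rho^2\cW,\qquad\cW Z=2\dot Z'+(\rho^2(1-2m\rho)Z')'-\mathsf VZ.
\]
With $p=1+6m\rho/(\lambda-2)$, the Regge--Wheeler and Zerilli potentials are
\[
\mathsf V_{\rm odd}=\lambda-6m\rho,\qquad\mathsf V_{\rm even}=\lambda/p+p\big(\rho^2(1-2m\rho)(1/p)'\big)'.
\]
Thus $V=\lambda y^{-2}+O(\lambda y^{-3}\log y)$, with symbol estimates uniform in $\ell$.

We recall the following from \cite{Mon,MP}. The map $\mu$ is gauge invariant, and $Ph=0$ implies $\sQ\mu h=0$. A solution with $\ell\geq2$ and $\mu h=0$ is pure gauge. On $\ell\geq2$, $q$ equals the Klein--Gordon charge $q_\sQ$ of the master fields. Taking the adjoint of the sourced master equation, as in \cite{W1}, gives an operator $\cR$ with
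\[
P\cR=\mu^*\sQ,\qquad\mu\cR Z=Z\ \text{ if }\sQ Z=0.
\]
The operators $\mu$ and $\cR$ are stationary, differential in $(t,r)$, and of finite order on $\bS^2$. So is the map from a pure gauge solution with $\ell\geq2$ to its gauge vector.

Fix a large $y_0$. A {\em reference solution} is a solution of $\sQ Z=0$ on $\{y\geq y_0\}$ with the Dirichlet condition. Let $\varphi_\omega$ be the generalized eigenfunction asymptotic to $\e^{-\i\omega y}+s_\omega\e^{\i\omega y}$, where $|s_\omega|=1$, and let $\psi_\omega=\e^{\i\omega y}\varphi_\omega$. The reference solution with trace $a\in\cH$ on $\scri^+$ is
\begin{equation}\label{modes}
Z=\int\e^{\i\omega u}\psi_\omega(y)\,\hat a(\omega)\,d\omega.
\end{equation}
These solutions form a Hilbert space $\cZ=\cZ^+\oplus\cZ^-$ with $\|Z\|=\|a\|$.

If $H_0=-\partial_y^2+V$, then $\|Z\|^2$ is a multiple of $\|H_0^{1/4}Z\|^2+\|H_0^{-1/4}\partial_tZ\|^2$. A smooth function of $y$ which is constant for large $y$ is bounded for the form norm of $H_0$, because $V\gtrsim y^{-2}$. By interpolation and duality, multiplying Cauchy data by it is bounded on $\cZ$.

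Let $\cS=\cS^+\oplus\cS^-$ be the dense subspace where $a$ has finitely many harmonics and $\hat a\in C_c^\infty(\rr\setminus0)$. It is invariant under time reversal. Its elements have Schwartz Cauchy data and are smooth up to $\scri^\pm$. We mark the corresponding objects for $m=0$ and $y_0=0$, that is for $g^0$, with a superscript $0$.

\subsection{Bondi gauge}\label{ssbondi}
Let $\sQ Z=0$, with $Z$ smooth up to $\scri^+$ and with trace $a$. Let $c(\theta)$ be an even tensor. Define $\Phi=Z$ in odd parity, and
\begin{equation}\label{Phi}
\Phi=2p(a-c)-Z-2pp'\int_0^\rho p^{-2}Z
\end{equation}
in even parity. This is an integrated form of Chandrasekhar's transformation \cite{Ch}. Set
\begin{equation}\label{bondi}
\begin{gathered}
h[Z,c]=r^2\gamma_{AB}\,d\theta^Ad\theta^B-2r^2Y_A\,d\theta^Adu-\rho W\,du^2,\\
\gamma=2\int_0^\rho\Phi-\rho\Phi,\qquad Y=-\dv\int_0^\rho\rho\Phi,\\
W=\dv\dv\Big(\frac1\rho\int_0^\rho\Phi-\frac1{\rho^2}\int_0^\rho\rho\Phi-(a-c)\Big).
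\end{gathered}
\end{equation}

\begin{lemma}\label{bl}
$h[Z,c]$ is a solution in Bondi gauge, with master field $Z$ and shear $a-2c$. If $c=D^2\ff$, then $h[Z,c]=h[Z,0]+K\xi_\ff$.
\end{lemma}
\begin{proof}
The linearized main equations \cite{MW} are
\begin{gather*}
\rho^2(\rho^{-2}Y')'=\dv\gamma',\qquad-2\rho^2W'=\dv\dv\gamma-\rho^4(\rho^{-4}\dv Y)',\\
\mathsf E:=\dot\gamma-\rho\dot\gamma'-\tfrac12\rho^3((1-2m\rho)\gamma')'-\rho^3(\rho^{-2}D_{\langle A}Y_{B\rangle})'=0.
\end{gather*}
The first two hold for any $\Phi$. On trace-free tensors $D_{\langle A}(\dv\Phi)_{B\rangle}=-\frac12(\lambda-2)\Phi$, which gives $\mathsf E'=\frac12\rho^2(\cW_{\rm odd}\Phi)'$. In even parity \eqref{Phi} implies $p^2(\Phi/p)'=-(pZ)'$, and from this
\[
-p^2(\cW_{\rm odd}\Phi)'=(p^2\cW_{\rm even}Z)'.
\]
So $\mathsf E'=0$ in both parities, and $\mathsf E=0$ because it vanishes at $\rho=0$.

The remaining equations are the evolution laws of the mass and angular momentum aspects \cite{FN}. At $\rho=0$ they read $2\dot\Phi'=\lambda\Phi$ in odd parity, and $\dot\Phi=\dot a$, $2\dot\Phi'=\lambda(\Phi-2a+2c)$ in even parity. They follow from $2\dot Z'=\lambda Z$ at $\rho=0$.

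Substituting in \cite[(4.23), (5.13)]{MP} gives $\mu h=\Phi$ in odd parity, and
\[
\mu h=-\Phi+\frac2p\Big(a-c+p'\int_0^\rho\Phi\Big)
\]
in even parity. In the latter case $(p\,\mu h)'=(pZ)'$ and $\mu h=a$ at $\rho=0$, so $\mu h=Z$. Finally $h[0,c]$ is pure gauge, in Bondi gauge, and has shear $-2c$. It is therefore the stated supertranslation.
\end{proof}
The {\em dressed} solution is $\check h=h[Z,c]$ with $c=(\int\dot\chi\,a\,du)^{\rm even}$. Only the even part of $a-c$ enters \eqref{Phi} and \eqref{bondi} explicitly. Unlike $a$, it is bounded in $L^2_{\rm loc}$ by $\|a\|_\cH$.

\subsection{Radial estimates}
\begin{lemma}\label{radial}
Let $\Lambda$ be large, and regard $\psi_\omega$ as a function of $r/\Lambda$ in a fixed compact interval of $]0,\infty[$. Uniformly in $\omega>0$, $\ell$ and $\Lambda$:
\begin{enumerate}
\item $\|\psi_\omega\|_{L^2}\lesssim\min(1,\omega^2\Lambda^2/\lambda)$;
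\item the same bound holds in every $H^j$, microlocally at negative radial frequencies;
\item $\|\psi_\omega-\psi^0_\omega\|_{H^{-j}}\lesssim\Lambda^{-3/5}$ for some $j$.
\end{enumerate}
Statements (1) and (2) also hold for $\psi^0_\omega$. On a fixed bounded interval of $y$, (1) holds with $\Lambda=1$.
\end{lemma}
\begin{proof}
We use $y/\Lambda$ as the variable, and primes now denote $\partial_y$. Given (1), replacing $r$ by $y$ changes $\psi^0_\omega$ by only $O(\Lambda^{-1}\log\Lambda)$ in $H^{-1}$.

(1) The energy $|\varphi'|^2+(\omega^2-V)|\varphi|^2$ has derivative $-V'|\varphi|^2\gtrsim\lambda y^{-3}|\varphi|^2$. It is non-negative at $y_0$ and tends to $4\omega^2$. Hence $\int\lambda y^{-3}|\varphi|^2\lesssim\omega^2$, and $|\varphi|^2\leq8$ where $V\leq\omega^2/2$. This proves (1) for $\Lambda\gtrsim\sqrt\lambda/\omega$. For $y\leq\sqrt\lambda/(2\omega)$ we have $V-\omega^2\geq2y^{-2}$, since $\lambda\geq6$. There $|\varphi|/y^2$ increases by Sturm comparison, which gives the remaining case.

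(2) We have $\psi''-2\i\omega\psi'-V\psi=0$. The rescaled symbol is $e=\xi^2-2\omega\Lambda\xi+\Lambda^2V$. For $\xi\leq-1$ its three terms are positive, so $|\partial_{y/\Lambda}^\alpha\partial_\xi^\beta e|\lesssim e|\xi|^{-\beta}$ uniformly. The usual parametrix gives (2).

(3) If $\lambda\geq\Lambda^{1/20}(1+\omega\Lambda)$, write $\psi=V^{-1}(\psi''-2\i\omega\psi')$. Each use of this identity gains $\Lambda^{-1/20}$ and costs two derivatives. So $\psi$ and $\psi^0$ are $O(\Lambda^{-1})$ in $H^{-40}$. Assume from now on that $\lambda\leq\Lambda^{1/20}(1+\omega\Lambda)$.

Suppose $\omega\leq\Lambda^{-2/3}$. Cut off $\varphi$ near $y_0$ and subtract $\varphi^0$. The difference $w$ is regular at $0$, satisfies a radiation condition, and solves $(-\partial_y^2+\lambda y^{-2}-\omega^2)w=f$. The scale invariant Agmon--H\"ormander estimate on $\rr^3$ \cite{PV} states that
\[
\omega\sup_RR^{-1/2}\|w\|_{L^2(y\leq R)}\lesssim\sum_{R\text{ dyadic}}R^{1/2}\|f\|_{L^2(y\simeq R)}.
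\]
By (1) and the convexity of $|\varphi|$ near $y_0$, the cutoff contributes $O(\omega^2)$ to the right side. The difference of the potentials contributes
\[
\sum_R\lambda R^{-2}\log R\,\min(1,\omega^2R^2/\lambda)\lesssim\omega^2\log^2(\sqrt\lambda/\omega).
\]
So $\|\psi-\psi^0\|_{L^2}\lesssim\omega\log^2(\sqrt\lambda/\omega)\lesssim\Lambda^{-3/5}$.

Suppose $\omega\geq\Lambda^{-2/3}$. Then $V\ll\omega^2$ for $y\gtrsim\Lambda$. With $k=(\omega^2-V)^{1/2}$, the Liouville--Green approximation \cite[Ch.~6]{O} gives
\[
\psi=A+s_\omega\e^{2\i\omega y}\bar A+O(\lambda(\omega\Lambda)^{-3}),\qquad A=(\omega/k)^{1/2}\e^{-\i\int_y^\infty(\omega-k)}.
\]
The remainder is $O(\Lambda^{1/20-2/3})$. The second term is $O((\omega\Lambda)^{-3})=O(\Lambda^{-1})$ in $H^{-3}$, by non-stationary phase. Finally $|A-A^0|\lesssim\lambda\omega^{-1}\Lambda^{-2}\log\Lambda\lesssim\Lambda^{-19/20}\log\Lambda$.
\end{proof}

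\begin{proposition}\label{cell}
Let $Z\in\cS^+$ with $\|Z\|\leq1$. After localization to a compact subset of $\{y>y_0\}$, $Z$ and $\check h$ form families of positive type. On cells of size $\epsilon$, the rescaled tensors $|\log\epsilon|^{-1}\un{\check h}$ form a family of positive type, and
\[
\|\un{\check h}-\un{\check h}^0\|_{H^{-j}}\lesssim\epsilon^{6/5}|\log\epsilon|.
\]
\end{proposition}
\begin{proof}
Take $\Lambda=\epsilon^{-2}$ in \eqref{modes}. Use Plancherel in $u$ for $\omega\geq1$. For $\omega\leq1$ use Cauchy--Schwarz and
\[
\int_0^1\min(\Lambda^{-\alpha},\omega\Lambda)^2\,\frac{d\omega}\omega\lesssim\Lambda^{-2\alpha}\log\Lambda,\qquad\alpha=0,\tfrac35.
\]
As a function of $(u,r/\Lambda)$ with values in $L^2(\bS^2)$, $Z$ is then $O(|\log\epsilon|)$ in $L^2$, and $Z-Z^0$ is $O(\epsilon^{6/5}|\log\epsilon|)$ in $H^{-j}$. The first bound holds in every $H^j$ at negative frequencies in $u$, because $\omega>0$. It also holds at negative frequencies in $r$, by Lemma~\ref{radial}(2). The even part of $a-c$ obeys the same bounds as $Z$.

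These estimates pass to the averages $\int_0^1z^kZ(z\rho)dz$, $k\geq0$. They are stable under multiplication by powers of $p=1+O(\rho)$. So they hold for $\Phi$ and its averages.

The $L^2$ norm of $\epsilon\Phi$ in the angular cell variable is the $L^2(d\theta)$ norm of $\Phi$. By \eqref{bondi}, the components of $\un{\check h}$ are obtained from $\epsilon\Phi$, its averages and $\epsilon(a-c)$ by applying $\epsilon\dv$ at most twice. This gives the bounds. The vector $\partial_u+\partial_{r/\Lambda}$ is uniformly future timelike for $\un g$, so the family is of positive type. On compact sets, use Lemma~\ref{radial}(1) and the timelike vector $\partial_t$.
\end{proof}

\section{The Hilbert--Schmidt estimate}
In this section we prove the main estimate, for waves which pass through the Schwarzschild region.

\subsection{From reference solutions to $\cV$}
Let $\zeta(y)$ vanish for $y\leq y_0+2$ and equal $1$ for $y\geq y_0+3$. We choose $u_0$ so that $\zeta=1$ near $\{u\leq u_0,\ t\geq-1\}$. For a smooth reference solution $Z$ put
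\[
f_Z=\mu^*(\zeta[\sQ,\vartheta]Z).
\]
This is divergence-free, since $\mu K=0$. If $Z$ is space-compact, set $\iota Z=[f_Z]\in\cV_P$. Then
\begin{equation}\label{iota}
q(\iota Z,v)=q_\sQ(TZ,\mu v),\qquad\mu\iota Z=TZ\text{ near }\Sigma,\qquad T=\int\partial_t\vartheta(t)\,\zeta_t\,dt,
\end{equation}
where $\zeta_t$ multiplies the Cauchy data at time $t$ by $\zeta$. The operator $T$ is bounded on $\cZ$.

More generally, let $Z$ be smooth up to $\scri^+$, with $a$ rapidly decreasing as $u\to-\infty$. By Lemma~\ref{bl}, $\check h=\cR Z+K\xi$. On $\{u\leq u_0,\ t\geq-1\}$ we can take
\[
h=\cR(\vartheta Z)+K(\vartheta\xi)
\]
as the retarded solution of $Ph=f_Z$. It equals $\check h$ near $\scri^+$. Extend $\chi(u)$ by $1$ to the rest of $\{t\geq-1\}$, and define $F$ by \eqref{F}. Then $F$ is an explicit linear function of the restriction of $Z$ to $\{u\geq\inf{\rm supp}\,\chi\}$.

Passing from $h[Z,0]$ to $\check h$ adds $\ff N$ and a constant to the shear. By \eqref{EG}, the dressed field \eqref{dress} of the retarded solution is therefore
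\begin{equation}\label{Rt}
\widetilde RZ=\cJ\big((1-\chi)\ddot a+\cE GF\big).
\end{equation}
In particular $\widetilde RZ=R_\out\iota Z$ for space-compact $Z$.

\begin{proposition}\label{HS}
$\Pi^-\widetilde R:\cS^+\to\cH$ extends to a Hilbert--Schmidt operator on $\cZ^+$.
\end{proposition}

\subsection{Comparison with flat space}
Let $Z\in\cS^+$ with $\|Z\|\leq1$. In inertial coordinates $z$ on Minkowski space, the solution with shear $a$ has linearized Weyl tensor
\begin{equation}\label{kirch}
\sC_a(z)=\int_{\bS^2}\mathsf e(\theta)\,\partial_u^3a(z^0-\vec z\cdot\theta,\theta)\,d\theta,
\end{equation}
where $\mathsf e$ is a smooth bundle map. This is its plane wave decomposition.

Regarding $a$ as a field on $\scri^+$, we get tensors $\sC^0_a$ for $g^0$ and $\sC^\flat_a$ for $g^\flat$. The first is the Weyl tensor of $\check h^0$. The tensor $\Omega\sC_a^\flat$ is smooth on the closed past cone, and satisfies $\Box_\eta(\Omega\sC^\flat_a)=0$ and $\cE^\flat(\Omega\sC_a^\flat)=\ddot a$.

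Extend $\chi$ from a neighborhood of $\scri^+$ to a compactly supported function on that cone, equal to $1$ near $0$. Put $F^\flat=[\Box_\eta,\chi]\Omega\sC_a^\flat$, and let $G^\flat$ be the retarded inverse of $\Box_\eta$. Then $\cE^\flat G^\flat F^\flat=\chi\ddot a$. Since $\cJ\ddot a=a\in\cH^+$, \eqref{Rt} gives
\begin{equation}\label{diff}
\Pi^-\widetilde RZ=\Pi^-\cJ(\cE GF-\cE^\flat G^\flat F^\flat).
\end{equation}

Choose a partition of unity $\{\varphi_Q\}$ near $\scri^+\cap{\rm supp}\,d\chi$, uniformly smooth in cell coordinates. It has $O(\epsilon^{-2})$ cells of each small dyadic size $\epsilon$, with $\epsilon$-separated centers. Set
\[
\psi_Q=\cE G\varphi_QF-\cE^\flat G^\flat\varphi_QF^\flat.
\]

\begin{lemma}\label{one}
After rescaling, $\|\sT\un\psi_Q\|_{\cY_1}\lesssim\epsilon^{11/10}$.
\end{lemma}
\begin{proof}
All objects in this proof are rescaled. By Prop.~\ref{cell} and Lemma~\ref{scale}, the sources $|\log\epsilon|^{-1}\varphi_QF$ are of positive type. So are the $\varphi_QF^\flat$, by \eqref{kirch} and the unitarity of the rescaling on $\cH^+$.

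We claim that the $d$-component $F_d$ satisfies
\begin{equation}\label{Fd}
\|\varphi_Q(F_d-F^\flat)\|_{H^{-j}}\lesssim\epsilon^{6/5}|\log\epsilon|.
\end{equation}
By Prop.~\ref{cell} and Lemma~\ref{scale}(1), $F_d=[\Box_\eta,\chi]\Omega\sC^0_a$ up to such an error. By Lemma~\ref{scale}(2), $\sC^\flat_a$ equals
\[
\Theta_Q^*\sC_a^\flat=\sC^0_{a_Q},\qquad a_Q(u,\theta)=a(u+b_Q-b,\theta),
\]
up to $O(\epsilon^2)$ in $H^{-j}$. By \eqref{boost}, the shift from $a$ to $a_Q$ in rescaled Bondi time is $(b_Q-b)/\kappa_Q=O(\epsilon^2)$, uniformly on $\bS^2$. By \eqref{kirch}, testing $\sC^0_a$ amounts to integrating $a$ against the third $u$-derivative of a test function. Moving the shift onto that function gives $\sC^0_{a_Q}-\sC^0_a=O(\epsilon^2)$ in $H^{-j}$. This proves \eqref{Fd}.

Let $w=(G\varphi_QF)_d-G^\flat\varphi_QF^\flat$. By \eqref{Fd} and Lemma~\ref{scale}(1), $\Box_\eta w$ is $O(\epsilon^{6/5}|\log\epsilon|)$ in some $H^{-j}$. Hence so is $w$. By Lemma~\ref{micro}(1), $w$ is also $O(|\log\epsilon|)$ in every Sobolev space microlocally outside a fixed cone $\Gamma_1$. Interpolation gives $w=O(\epsilon^{11/10})$ in $H^{-j}\cap\mathcal D'_{\Gamma_1}$.

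By \eqref{E}, $\psi_Q-\cE^\flat w$ contains the factor $d=O(\epsilon^2)$. The proof of Lemma~\ref{micro}(2) applies to both terms and gives the result.
\end{proof}

\subsection{Summation over cells}
\begin{proof}[Proof of Prop.~\ref{HS}]
The parts of $F$ and $F^\flat$ not covered by the cells have compact support in the interior. They are of positive type, by Prop.~\ref{cell} and \eqref{kirch}. By Lemma~\ref{micro}, they contribute Hilbert--Schmidt operators to \eqref{diff}. By Lemma~\ref{micro}(3), the rest is the convergent series $\sum_\epsilon\sum_Q\Pi^-\cJ\psi_Q$, where the inner sum runs over the cells of size $\epsilon$.

In the variable $\un u$, the cutoff in $\cJ$ becomes $\chi(\kappa_Q\un u-b)$. Its difference from a fixed cutoff has uniformly bounded support and $H^{1/2}$ norm $O(|\log\epsilon|)$. By \eqref{boost}, \eqref{J} and the Sobolev embedding on $\bS^2$,
\[
\|\Pi^-\cJ\psi_Q(\cdot,\theta)\|_{\dot H^{1/2}}\lesssim|\log\epsilon|\,\epsilon^{-1}\kappa_Q(\theta)^{-1}\|\sT\un\psi_Q\|_\cY.
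\]
We have $\sum_Q\kappa_Q(\theta)^{-1}\lesssim|\log\epsilon|$ and $\int\epsilon^{-2}\kappa_Q^{-1}d\theta\lesssim|\log\epsilon|$. Schur's test therefore gives
\[
\Big\|\sum_Q\Pi^-\cJ\psi_Q\Big\|^2_\cH\lesssim|\log\epsilon|^4\sum_Q\|\sT\un\psi_Q\|^2_\cY.
\]
Sum this over an orthonormal basis of $\cZ^+$ contained in $\cS^+$. By Lemma~\ref{one}, the map $Z\mapsto\sT\un\psi_Q\in\cY$ has Hilbert--Schmidt norm $O(\epsilon^{11/10})$. So the cells of size $\epsilon$ together have squared Hilbert--Schmidt norm
\[
O\big(|\log\epsilon|^4\epsilon^{-2}\epsilon^{11/5}\big)=O\big(\epsilon^{1/5}|\log\epsilon|^4\big).
\]
The square roots are summable over dyadic $\epsilon$.
\end{proof}

\section{Asymptotic completeness}
Let $\zeta_1(y)$ vanish for $y\leq y_0+4$ and equal $1$ for $y\geq y_0+5$. For a solution $h$, let $Eh$ be the reference solution with Cauchy data $\zeta_1\mu h$. By finite speed of propagation, $TEh=Eh$.

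\begin{proposition}\label{dense}
$R_\out\cV$ is dense in $\cH$.
\end{proposition}
\begin{proof}
The functional $\phi\mapsto\int\dot\chi\phi$ is unbounded on $\dot H^{1/2}(\rr)$. So it suffices to approximate $\phi\in C_c^\infty(\scri^+)$ with $\int\dot\chi\,\phi\,du=0$.

{\em Step 1: a solution with dressed field $\phi$.} Define the even tensor $\sigma_\infty=-2D^2\ff_\infty$ by $\dv\dv\sigma_\infty=\int N\cdot\dot\phi\,du$ modulo $\ell\leq1$, where $\ff_\infty$ has no harmonics with $\ell\leq1$. Solve the linearized Bondi--Sachs hierarchy \cite{MW} in formal powers of $\rho$, with shear $\phi-(1-\chi)\sigma_\infty$ and with all coefficients zero for large $u$. Borel summation gives $h_0$, supported near $\scri^+$ and zero for large $u$, with $Ph_0=O(\rho^\infty)$.

On any bounded interval of $u$, the metric $\rho g$ is uniformly smooth in cell coordinates, by Lemma~\ref{scale}. The function $u+\log r$ is a uniform time function for it. Energy estimates with weights $\e^{j(u+\log r)}$, for all large $j$, therefore solve the harmonic gauge equation with source $-Ph_0$ backwards, with $h_1=O(\rho^\infty)$ and $h_1=0$ for large $u$. The same estimates show that the harmonic gauge condition holds, because $\dv Ph_0=0$.

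So $h=h_0+h_1+K\xi_{\ff_\infty}$ is an admissible solution, with shear $\phi+\chi\sigma_\infty+\ff_\infty N$. In \eqref{dress} we get $D^2\ff=\frac12\sigma_\infty$, that is $\ff=-\ff_\infty$. The dressed field of $h$ is thus $\phi$.

{\em Step 2: reduction to a reference solution.} For $u\ll0$ the shear of $h$ vanishes, and by \eqref{loss} $\delta m_B$ has only harmonics with $\ell\leq1$. Hence $\mu h$ vanishes on that part of $\scri^+$. In Bondi gauge, $h$ is there the sum of $h[\mu h,0]$ and an element of $\mathfrak k$.

Let $Z=Eh$. It is smooth up to $\scri^+$ and equals $\mu h$ near spatial infinity. Subtracting from $h$ the solution generated by $f_Z$ leaves an element of $\cV$. So $\phi-\widetilde RZ\in R_\out\cV$, and it remains to approximate $\widetilde RZ$.

{\em Step 3: truncation.} Let $\chi_1(u)$ be a cutoff which rises from $0$ to $1$ before the supports of $a$ and $\chi$. Let $\varphi\in C_c^\infty(\rr)$ equal $1$ near $0$. Let $Z_\Lambda$ be the retarded minus the advanced reference solution with source $(1-\varphi(\Lambda\rho))[\sQ,\chi_1]Z$. It is space-compact. On $\scri^+$, and after the rise of $\chi_1$, $Z-Z_\Lambda$ equals the retarded solution $w$ of
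\[
\cW w=2\dot\chi_1\varphi(\Lambda\rho)\,\partial_\rho Z.
\]
It is supported in $\rho\lesssim\Lambda^{-1}$. In the variables $(u,\Lambda\rho)$, the function $\Lambda w$ solves a wave equation with a uniformly smooth source and the positive potential $\mathsf V/\Lambda$. Energy estimates, commuted with rotations, show that $w=O(\Lambda^{-1})$ for bounded $u$, with all derivatives in $(u,\Lambda\rho,\theta)$.

By \eqref{bondi}, the source $F$ of $Z-Z_\Lambda$ is $O(\Lambda^{-1})$ on compact sets. After rescaling it is $O(\epsilon\Lambda^{-1})$ on each cell of size $\epsilon\geq\Lambda^{-1/2}$. This includes the cells of size $\Lambda^{-1/2}$ prolonged to $\rho=0$, since $\delta d$ is obtained by dividing by $\un\Omega$ a uniformly smooth tensor which vanishes on $\scri^+$.

Apply Lemma~\ref{micro}(3) on each cell, and change the cutoff as in the proof of Prop.~\ref{HS}. We get
\[
\|\widetilde R(Z-Z_\Lambda)\|\lesssim\Lambda^{-1}+\sum_{\epsilon\geq\Lambda^{-1/2}}\epsilon^{-2}\,\epsilon\Lambda^{-1}\log\Lambda\lesssim\Lambda^{-1/2}\log\Lambda.
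\]
Since $\widetilde RZ_\Lambda=R_\out\iota Z_\Lambda$, this completes the proof.
\end{proof}

\section{The scattering matrix}
Props.~\ref{charge} and \ref{dense} prove Thm.~\ref{main}(1). By density, the two representations are irreducible Fock representations. With Prop.~\ref{had} this proves Thm.~\ref{main}(2). In this last section we prove (3).

Let $\cG$ be the Hausdorff completion of $\cV$ for $\|v\|^2=\|R_\inn v\|^2+\|R_\out v\|^2$. If $v\in\cG$ is $q$-orthogonal to $\cV$, then $R_\inn v=R_\out v=0$ by Prop.~\ref{dense}. So $q$ is non-degenerate on $\cG$, and $R_\inn$, $R_\out$ are each injective on $\cG$. Consider the bounded Hermitian form
\[
\bnu(v_1,v_2)=(R_\out v_1|R_\out v_2)-(R_\inn v_1|R_\inn v_2).
\]
Since both maps preserve the charge, we have for either sign
\begin{equation}\label{nu}
\tfrac12\bnu(v_1,v_2)=(\Pi^\pm R_\out v_1|R_\out v_2)-(\Pi^\pm R_\inn v_1|R_\inn v_2).
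\end{equation}

\subsection{The exterior part}
\begin{lemma}\label{ext}
$\iota$ and $E$ extend to bounded maps $\iota:\cZ\to\cG$ and $E:\cG\to\cZ$. The form $\bnu(\iota\,\cdot,\cdot)$ is Hilbert--Schmidt on $\cZ\times\cG$.
\end{lemma}
\begin{proof}
Let $Z\in\cS^\pm$, and let $Z_k$ have its Cauchy data cut off at $y\simeq k$. For fixed $\ell$ and $u$ bounded above, energy estimates bound the derivatives up to $\scri^+$ of a solution with data in $y\simeq k$ by a power of $k$ times the data. The data of $Z$ are Schwartz. So \eqref{Rt} and Lemma~\ref{micro}(3) give $\widetilde RZ_k\to\widetilde RZ$, and likewise at $\scri^-$. Thus $\iota Z=\lim\iota Z_k$ exists in $\cG$ and satisfies \eqref{iota}. For $R=R_\inn,R_\out$,
\[
\|R\iota Z\|^2=\pm q_\sQ(TZ,TZ)+2\|\Pi^\mp R\iota Z\|^2\lesssim\|Z\|^2,
\]
by Prop.~\ref{HS} and its conjugate and time-reversed versions. So $\iota$ extends boundedly from $\cS$ to $\cZ$. The extension still satisfies \eqref{iota}. Since $q$ is non-degenerate, it agrees with the original $\iota$ on space-compact solutions. The Hilbert--Schmidt property now follows from \eqref{nu} and Prop.~\ref{HS}.

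Finally $q_\sQ(Z,Ev)=q(\iota(\zeta_1Z),v)$, where $\zeta_1$ acts on Cauchy data. Hence $\|Ev\|\lesssim\|v\|$.
\end{proof}

\subsection{The interior part}
Let $\cV_1\subset\cV_P$ consist of the classes with a representative which vanishes on $\{|t|<1,\ y>y_0+7\}$.

\begin{lemma}\label{int}
$\bnu$ is Hilbert--Schmidt on $\overline{\cV_1}\times\cG$.
\end{lemma}
\begin{proof}
Let $f$ run over test tensors with fixed support, bounded in some $H^{-j}$. Choose a properly supported pseudodifferential operator $A$, microlocally equal to $1$ near $\cN^+$ and to $0$ near $\cN^-$. Then $\pi f=\pi Af+\pi(1-A)f$ is a sum of divergence-free families of positive and negative type. By Prop.~\ref{had} and \eqref{nu}, $|\bnu([\pi f],v_2)|\lesssim\|f\|_{H^{-j}}\|v_2\|$ for every $j$. Hence
\[
\bnu([\pi f],v_2)=\int\bar f\cdot w(v_2),
\]
where $w:\cG\to C^\infty(M)$ is continuous and $Pw=0$. In particular $w$ is Hilbert--Schmidt into $H^j(O)$ for every $j$ and every relatively compact open set $O$.

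Let $h$ be a representative of $v_1\in\cV_1$ as in the definition. We have $|q([\pi f],v_1)|\lesssim\|[\pi f]\|\,\|v_1\|$. So on a fixed compact set, $h_1=\pi^*h$ is $O(\|v_1\|)$ in some $H^{-j}$. By Lemma~\ref{pi}, $h=h_1+K\xi$.

On a collar where $h=0$ we have $K\xi=-h_1$. Korn's inequality, on finitely many balls, gives $\xi=X+\xi_1$ on a smaller collar, with $X$ a Killing field and $\|\xi_1\|_{H^{-j}}\lesssim\|v_1\|$. Let $\zeta_2(y)$ equal $1$ on the inner side of this collar and $0$ on the outer side. Near ${\rm supp}\,d\vartheta$,
\[
h=\big(\zeta_2h_1-[K,\zeta_2]\xi_1\big)-[K,\zeta_2]X+K(\zeta_2\xi).
\]
Insert this in $\bnu(v_1,v_2)=\int\overline{[P,\vartheta]h}\cdot w(v_2)$. The last term contributes zero, because $Pw=0$. The middle term contributes zero, for all $X$, when $v_2$ lies in a closed subspace of finite codimension. For such $v_2$ we get $|\bnu(v_1,v_2)|\lesssim\|v_1\|\,\|w(v_2)\|_{H^j(O)}$. Since $\bnu$ is bounded, this proves the lemma.
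\end{proof}

\subsection{End of the proof of Thm.~\ref{main}}
For $v\in\cV$, the master data of $v-\iota Ev$ vanish for $y\geq y_0+5$, by \eqref{iota}. An element of $\cV_P$ with this property is pure gauge in the corresponding domain of dependence. Its gauge vector is a Killing field for large $y$, which we may subtract. Cutting off the gauge vector shows that the element lies in $\cV_1$.

Hence $1-\iota E$ is bounded from $\cG$ to $\overline{\cV_1}+\mathcal F$, where $\dim\mathcal F\leq10$. By Lemmas~\ref{ext} and \ref{int}, $\bnu$ is Hilbert--Schmidt on $\cG$.

On $\cG$ we have $R_\out^*R_\out=\frac12(1+\bnu)$ and $R_\inn^*R_\inn=\frac12(1-\bnu)$. So both maps have closed range. They are injective and have dense range, hence are isomorphisms onto $\cH$. Then $S=R_\out R_\inn^{-1}$ is bounded and invertible, and $S^*S-1$ is Hilbert--Schmidt.

Let $J=\Pi^+-\Pi^-$. Conservation of the charge reads $S^*JS=J$. Therefore
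\[
JS-SJ=S\big((S^*S)^{-1}-1\big)J
\]
is Hilbert--Schmidt, which is (3). Since $S$ commutes with complex conjugation, it is a Bogoliubov transformation, and Shale's theorem \cite{Sh} gives the unitary implementation. \qed

\begin{thebibliography}{IMOT}
\bibitem[As]{As} A.~Ashtekar, Asymptotic quantization of the gravitational field, Phys. Rev. Lett. 46 (1981).
\bibitem[AM]{AM} A.~Ashtekar, A.~Magnon-Ashtekar, On the symplectic structure of general relativity, Comm. Math. Phys. 86 (1982).
\bibitem[BDM]{BDM} M.~Benini, C.~Dappiaggi, S.~Murro, Radiative observables for linearized gravity on asymptotically flat spacetimes and their boundary induced states, J. Math. Phys. 55 (2014).
\bibitem[BP]{BP} R.~Bousso, M.~Porrati, Soft hair as a soft wig, Class. Quantum Grav. 34 (2017).
\bibitem[Ch]{Ch} S.~Chandrasekhar, {\em The Mathematical Theory of Black Holes}, Oxford, 1983.
\bibitem[CD]{CD} P.~Chru\'sciel, E.~Delay, Existence of non-trivial, vacuum, asymptotically simple space-times, Class. Quantum Grav. 19 (2002).
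\bibitem[Co]{Co} J.~Corvino, On the existence and stability of the Penrose compactification, Ann. Henri Poincar\'e 8 (2007).
\bibitem[DMP]{DMP} C.~Dappiaggi, V.~Moretti, N.~Pinamonti, {\em Hadamard States from Light-like Hypersurfaces}, Springer, 2017.
\bibitem[Di]{Di} J.~Dimock, Scalar quantum field in an external gravitational field, J. Math. Phys. 20 (1979).
\bibitem[FH]{FH} C.~Fewster, D.~Hunt, Quantization of linearized gravity in cosmological vacuum spacetimes, Rev. Math. Phys. 25 (2013).
\bibitem[FN]{FN} \'E.~Flanagan, D.~Nichols, Conserved charges of the extended Bondi--Metzner--Sachs algebra, Phys. Rev. D 95 (2017).
\bibitem[F]{F} H.~Friedrich, On the existence of $n$-geodesically complete or future complete solutions of Einstein's field equations with smooth asymptotic structure, Comm. Math. Phys. 107 (1986).
\bibitem[FS]{FS} H.~Friedrich, B.~Schmidt, Conformal geodesics in general relativity, Proc. Roy. Soc. London A 414 (1987).
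\bibitem[G]{G} C.~G\'erard, Hadamard states for linearized gravity on spacetimes with compact Cauchy surfaces.
\bibitem[GMW]{GMW} C.~G\'erard, M.~Molodyk, M.~Wrochna, Hadamard states for linearized gravity on asymptotically flat spacetimes, arXiv:2610.31214.
\bibitem[GX]{GX} R.~Geroch, B.~Xanthopoulos, Asymptotic simplicity is stable, J. Math. Phys. 19 (1978).
\bibitem[HV]{HV} P.~Hintz, A.~Vasy, Microlocal analysis near null infinity in asymptotically flat spacetimes, preprint (2023).
\bibitem[IMOT]{IMOT} P.~Isett, Y.~Mao, S.-J.~Oh, Z.~Tao, Integral formulas for under/overdetermined differential operators via recovery on curves and the finite-dimensional cokernel condition I, arXiv:2509.04617.
\bibitem[KF]{KF} P.~Kulish, L.~Faddeev, Asymptotic conditions and infrared divergences in quantum electrodynamics, Theor. Math. Phys. 4 (1970).
\bibitem[MW]{MW} T.~M\"adler, J.~Winicour, Bondi--Sachs formalism, Scholarpedia 11 (2016).
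\bibitem[MP]{MP} K.~Martel, E.~Poisson, Gravitational perturbations of the Schwarzschild spacetime: a practical covariant and gauge-invariant formalism, Phys. Rev. D 71 (2005).
\bibitem[MiP]{MiP} M.~Mirbabayi, M.~Porrati, Dressed hard states and black hole soft hair, Phys. Rev. Lett. 117 (2016).
\bibitem[Mo]{Mo} M.~Molodyk, Classical and quantum scattering of massive Klein--Gordon fields in asymptotically flat spacetimes, arXiv:2610.17819.
\bibitem[Mon]{Mon} V.~Moncrief, Gravitational perturbations of spherically symmetric systems I, Ann. Phys. 88 (1974).
\bibitem[O]{O} F.~Olver, {\em Asymptotics and Special Functions}, Academic Press, 1974.
\bibitem[Pa]{Pa} T.-T.~Paetz, Conformally covariant systems of wave equations and their equivalence to Einstein's field equations, Ann. Henri Poincar\'e 16 (2015).
\bibitem[Pe]{Pe} R.~Penrose, Any space-time has a plane wave as a limit, in {\em Differential Geometry and Relativity}, Reidel, 1976.
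\bibitem[PV]{PV} B.~Perthame, L.~Vega, Morrey--Campanato estimates for Helmholtz equations, J. Funct. Anal. 164 (1999).
\bibitem[PSW]{PSW} K.~Prabhu, G.~Satishchandran, R.~Wald, Infrared finite scattering theory in quantum field theory and quantum gravity, Phys. Rev. D 106 (2022).
\bibitem[Sh]{Sh} D.~Shale, Linear symmetries of free boson fields, Trans. Amer. Math. Soc. 103 (1962).
\bibitem[W1]{W1} R.~Wald, Construction of solutions of gravitational, electromagnetic, or other perturbation equations from solutions of decoupled equations, Phys. Rev. Lett. 41 (1978).
\bibitem[W2]{W2} R.~Wald, Existence of the $S$-matrix in quantum field theory in curved space-time, Ann. Phys. 118 (1979).
\bibitem[WZ]{WZ} R.~Wald, A.~Zoupas, General definition of ``conserved quantities'' in general relativity and other theories of gravity, Phys. Rev. D 61 (2000).
\bibitem[WSA]{WSA} J.~Ware, R.~Saotome, R.~Akhoury, Construction of an asymptotic $S$ matrix for perturbative quantum gravity, JHEP 10 (2013).
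\end{thebibliography}
\end{document}
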